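\documentclass[11pt]{amsart}

\usepackage{amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{remark}[equation]{Remark}

\newcommand{\Coalg}{\mathsf{Coalg}}
\newcommand{\Bialg}{\mathsf{Bialg}}
\newcommand{\Hopf}{\mathsf{Hopf}}
\DeclareMathOperator{\Env}{Env}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Loc}{Loc}

\begin{document}

\title{A model category of differential graded Hopf algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that differential graded Hopf algebras over a field, with no boundedness, connectivity or commutativity assumed, form a combinatorial model category whose weak equivalences are the quasi-isomorphisms. We also show that a differential graded bialgebra is quasi-isomorphic to one with a strict antipode exactly when its homology has an antipode.
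\end{abstract}

\maketitle

Let $k$ be a field. Getzler and Goerss \cite{GG} constructed a model structure on non-negatively graded differential coalgebras over $k$ in which the weak equivalences are the quasi-isomorphisms. Model structures on various categories of differential graded (dg) bialgebras were later obtained by Yalin \cite{Yalin} and by Hess, K\k{e}dziorek, Riehl and Shipley \cite{HKRS}. A connected bialgebra always has an antipode, so in the connected case there is no difference between bialgebras and Hopf algebras.

In general the two categories are related by an adjunction
\begin{equation}\label{eq:adj} \Env : \Bialg \rightleftarrows \Hopf : U \end{equation}
in which $U$ is the inclusion and $\Env$ is the Hopf envelope of Takeuchi \cite{Takeuchi} and Manin \cite{Manin}. The envelope is formed by inverting infinitely many matrices over a noncommutative ring, and it does not preserve quasi-isomorphisms. This raises two questions. Is there a model category of dg Hopf algebras? And can an antipode that exists only on homology be made strict? To our knowledge both have been open for general dg Hopf algebras.

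We answer both questions affirmatively. We show that $\Hopf$ has a left proper combinatorial model structure whose weak equivalences are the quasi-isomorphisms, and that (\ref{eq:adj}) identifies its homotopy theory with that of the bialgebras whose homology is a Hopf algebra (Theorem~\ref{thm:main}). Behind this is a group completion theorem: the envelope of a cofibrant bialgebra is a derived localization of its underlying algebra (Theorem~\ref{thm:envelope}).

The closest earlier results that we know are the model structure of Katzarkov, Pantev and To\"en \cite{KPT} on cosimplicial commutative Hopf algebras, and the identification by Braun, Chuang and Lazarev \cite{BCL} of the derived localization of a monoid algebra with the chains on a loop space. Our theorem depends on noncommutativity: its analogue for unbounded commutative Hopf algebras is false, even in characteristic zero (Remark~\ref{rem:comm}). We do not treat ground rings other than fields.

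The difficulty is that the matrices to be inverted have entries that need not be cycles. We reduce to the case of a matrix coalgebra, where a basis due to Nichols \cite{Nichols} lets us compare the ordinary localization with the derived localization of Neeman--Ranicki \cite{NR} and Dwyer \cite{Dwyer}. The model structure is then obtained by left-inducing from complexes to coalgebras, using a theorem of Bayeh et al.\ \cite{BHKKRS}, and transferring along two right adjoints. These steps require the categories involved to be locally presentable. We check this in the appendix, with the argument that Ching and Riehl \cite{CR} give for coalgebras over a comonad.

\section{Free Hopf algebras and convolution inverses}

In this section we build the free Hopf algebra on a coalgebra in stages and analyze the passage from one stage to the next. Complexes are $\mathbb{Z}$-graded, differentials have degree $-1$, and the symmetry $\tau$ obeys the Koszul sign rule. The words algebra, coalgebra, bialgebra and Hopf algebra refer to dg objects, with unit and counit, unless we say `graded' or `underlying'. Antipodes need not be bijective. We write $TX$ for the tensor algebra on a complex $X$, and $A \sqcup A'$ for the coproduct (free product) of algebras.

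\begin{definition}\label{def:inv}
Let $C$ be a coalgebra. For $j \geq 0$, let $C_j$ be $C$ with comultiplication $\Delta_j = \tau^j\Delta$. Chain maps from $C$ to an algebra $R$ form a monoid under the convolution
\[ f *_j g = m_R(f \otimes g)\Delta_j. \]
For $0 \leq n \leq \infty$, a chain map $f_0 : C \to R$ is \emph{$n$-invertible} if there are chain maps $f_{j+1}$, for $0 \leq j < n$, such that $f_{j+1}$ is a two-sided $*_j$-inverse of $f_j$.

The maps $f_j$ are unique when they exist. Let $F_nC$ be the algebra that corepresents $n$-invertible maps. It is generated by the images of chain maps $\iota_j : C \to F_nC$, subject to the relations that make $\iota_{j+1}$ a $*_j$-inverse of $\iota_j$. Thus $F_0C = TC$, and $FC := F_\infty C$ is the colimit of the $F_nC$.
\end{definition}

An $n$-invertible map remains so after precomposition with a coalgebra map, after postcomposition with an algebra map and, by the K\"unneth theorem, after passage to homology. If $H$ is a Hopf algebra with antipode $s$, then every coalgebra map $g : C \to H$ is $\infty$-invertible. Indeed, $s^jg : C_j \to H$ is a coalgebra map, so its $*_j$-inverse is $s^{j+1}g$.

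The next lemma is the dg form of the constructions in \cite{Takeuchi,Manin}.

\begin{lemma}\label{lem:free}
Colimits in $\Bialg$ and in $\Hopf$ exist and are computed in algebras. The inclusion $U$ has a left adjoint $\Env$, and $\Env(TC) \cong FC$ for the free bialgebra $TC$ on a coalgebra $C$.
\end{lemma}
\begin{proof}
Comultiplications, counits and antipodes are algebra maps, the last with values in the opposite algebra. They therefore extend to a colimit of algebras. The axioms hold there because it suffices to check them on generators.

For $FC$ we set
\[ \Delta\iota_j = (\iota_j \otimes \iota_j)\Delta_j, \qquad \varepsilon\iota_j = \varepsilon, \qquad s\iota_j = \iota_{j+1}. \]
The first formula respects the relations: its right side is $(\iota_j \otimes 1) *_j (1 \otimes \iota_j)$, whose inverse is
\[ (1 \otimes \iota_{j+1}) *_j (\iota_{j+1} \otimes 1) = (\iota_{j+1} \otimes \iota_{j+1})\Delta_{j+1}. \]
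The third defines an algebra map $FC \to (FC)^{\mathrm{op}}$, because $f *_j g$ computed in $R^{\mathrm{op}}$ equals $g *_{j+1} f$ computed in $R$. The Hopf algebra axioms hold on the generators. A coalgebra map $g : C \to H$ extends uniquely to a map of Hopf algebras, by $\iota_j \mapsto s^jg$. So $FC$ is a reflection of $TC$ into $\Hopf$. Every bialgebra is a coequalizer of free bialgebras, and hence also has a reflection.
\end{proof}

By a \emph{simple subcoalgebra} of $C$ we mean a simple subcoalgebra of the underlying ungraded coalgebra. It need not be closed under the differential, but it is always graded. To see this, embed it in a finite-dimensional graded subcoalgebra and dualize. In a finite-dimensional $\mathbb{Z}$-graded algebra the Jacobson radical is homogeneous. The center of the semisimple quotient is graded and reduced, so it lies in degree zero. Hence all maximal two-sided ideals are homogeneous.

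In particular, all the $C_j$ have the same simple subcoalgebras, namely the minimal non-zero graded ones.

\begin{lemma}\label{lem:corad}
Let $E$ be a graded subcoalgebra of $C$ that contains every simple subcoalgebra. A chain map $C \to R$ is $n$-invertible if and only if its restriction to $E$ is $n$-invertible as a graded map.
\end{lemma}
\begin{proof}
A lemma of Takeuchi \cite[5.2.10]{Montgomery} says that a linear map from an ordinary coalgebra to an ordinary algebra is convolution invertible if its restriction to the sum of the simple subcoalgebras is. The inverse of a map of degree zero has degree zero, and the inverse of a chain map is a chain map by the Leibniz rule. Apply this to $f_0, f_1, \dots$ in turn.
\end{proof}

\begin{lemma}\label{lem:decomp}
Let $C \subseteq C'$ be coalgebras. There is an intermediate coalgebra $C'' = C \oplus \bigoplus_\alpha D_\alpha$ that contains every simple subcoalgebra of $C'$, in which each $D_\alpha$ is a subcoalgebra of one of the following types:
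\begin{enumerate}
\item $D_\alpha = S$ is simple;
\item $D_\alpha = S \oplus dS$, where $S$ is simple and $d$ is injective on $S$.
\end{enumerate}
For $n \leq \infty$ we then have
\begin{equation}\label{eq:decomp} F_nC'' \cong F_nC \sqcup \bigsqcup_\alpha F_nD_\alpha, \qquad F_nC' \cong F_nC'' \sqcup_{TC''} TC'. \end{equation}
\end{lemma}
\begin{proof}
Take a maximal family of such $D_\alpha$ for which the sum $C''$ is direct. Suppose that a simple subcoalgebra $S$ is not contained in $C''$, so that $S \cap C'' = 0$. Let $\pi : C' \to C'/(C'' \oplus S)$ be the projection, and let $N$ be the kernel of $\pi d$ on $S$. For $x \in N$, apply $\pi \otimes 1$ and $1 \otimes \pi$ to
\[ \Delta dx = (d \otimes 1 + 1 \otimes d)\Delta x. \]
We find that $\Delta x$ lies in both $N \otimes S$ and $S \otimes N$. So $N$ is a subcoalgebra, and is either $0$ or $S$.

If $N = 0$, we can add $S \oplus dS$ to the family. If $N = S$, let $p : C'' \oplus S \to C''$ be the projection. The displayed formula gives $\Delta p\,dx = (p \otimes p)\Delta dx = 0$, so $dS \subseteq S$ and we can add $S$ to the family. Either case contradicts maximality.

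The first isomorphism in (\ref{eq:decomp}) follows from the universal property of $F_n$, and the second from Lemma~\ref{lem:corad}.
\end{proof}

We now consider the two types separately.

\begin{lemma}\label{lem:type2}
If $D = S \oplus dS$ is of type \textup{(2)}, then $k \to F_nD$ is a quasi-isomorphism for all $n \leq \infty$.
\end{lemma}
\begin{proof}
Since $\Delta D \subseteq S \otimes D + D \otimes S$, the only simple subcoalgebra of $D$ is $S$. Chain maps $D \to R$ correspond to graded maps $S \to R$. By Lemma~\ref{lem:corad}, $F_nD$ is therefore the free dg algebra on the graded algebra $Q = F_nS$, where $S$ is given the zero differential.

This is the algebra of noncommutative differential forms on $Q$; see \cite[\S1]{CQ}. Up to shifts it is $\bigoplus_{m \geq 0} Q \otimes (Q/k)^{\otimes m}$, with differential
\[ a_0\,da_1 \cdots da_m \longmapsto da_0\,da_1 \cdots da_m. \]
Splitting $Q = k \oplus Q/k$ shows that the homology is $k$.
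\end{proof}

A \emph{matrix coalgebra} is a coalgebra $D$ with a homogeneous basis $e_{ab}$, for $1 \leq a,b \leq N$, such that $\Delta e_{ab} = \sum_c e_{ac} \otimes e_{cb}$ and $\varepsilon(e_{ab}) = \delta_{ab}$. It has a graded comodule $V$ with basis $v_a$ and coaction $v_b \mapsto \sum_a v_a \otimes e_{ab}$.

The graded algebra dual to $D$ is $\End(V)$, so its differential is the commutator with some $\partial$ of degree $-1$. The element $\partial^2$ is central of degree $-2$, and hence zero. So $(V,\partial)$ is a dg comodule, and
\begin{equation}\label{eq:VV} V^* \otimes V \longrightarrow D, \qquad v_a^* \otimes v_b \longmapsto e_{ab} \end{equation}
is an isomorphism of dg comodules. The coalgebra $D_1$ is again a matrix coalgebra, with basis
\[ e'_{ba} = (-1)^{|v_a|(|v_a|+|v_b|)}e_{ab}. \]

If $k$ is algebraically closed, every coalgebra of type (1) is a matrix coalgebra. Indeed, the endomorphisms of a minimal non-zero graded subcomodule form a finite-dimensional graded division algebra, which must be $k$. That subcomodule is therefore simple, and its matrix coefficients in a homogeneous basis give the $e_{ab}$.

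\begin{definition}\label{def:K}
Let $D$ be a finite-dimensional coalgebra and $f : D \to R$ a chain map. Define an endomorphism of the right dg $R$-module $D \otimes R$ by
\[ \rho_f(x \otimes r) = \sum x_{(1)} \otimes f(x_{(2)})r. \]
For $n < \infty$, let $K_n(D)$ be the mapping cone of $\rho_f$ for $f = \iota_n : D_n \to F_nD$. It is a perfect $F_nD$-module.
\end{definition}

We have $\rho_{f*g} = \rho_f\rho_g$, and every left $D$-colinear, right $R$-linear endomorphism of $D \otimes R$ is $\rho_g$ for a unique $g$. So $\rho_f$ is invertible if and only if $f$ is convolution invertible. The same statement applied to homology gives
\begin{equation}\label{eq:rho} \rho_f \text{ is a quasi-isomorphism} \iff H_*f \text{ is convolution invertible.} \end{equation}

For a dg $A$-module $K$, write $\Loc(K)$ for the localizing subcategory of the derived category of $A$ generated by $K$. The following is the main calculation of the paper.

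\begin{prop}\label{prop:matrix}
Let $D$ be a matrix coalgebra and $n < \infty$. As a right $F_nD$-module, the cone of $F_nD \to F_{n+1}D$ lies in $\Loc(K_n(D))$.
\end{prop}
\begin{proof}
Put $A = F_nD$ and $L = F_{n+1}D$. If $N = 1$ and $n > 0$, then $A = L$. If $N = 1$ and $n = 0$, the map is $k[g] \to k[g^{\pm 1}]$, whose cokernel is filtered by copies of $k[g]/g \simeq K_0(D)$. So assume that $N \geq 2$.

We first describe a basis of $L$. Up to signs it is that of Nichols \cite{Nichols}; see also \cite{Chirvasitu}. Choose matrix bases $e^j_{ab}$ of the $D_j$ with $e^{j+1}_{ba} = \pm e^j_{ab}$, and call $x^j_{ab} = \iota_j(e^j_{ab})$ a \emph{letter of level $j$}. Let $X^j$ and $Y^j$ be the matrices with entries
\[ X^j_{ab} = x^j_{ab}, \qquad Y^j_{ab} = \iota_{j+1}(e^j_{ab}) = \pm x^{j+1}_{ba}. \]
The underlying ring of $L$ is generated by the letters of level at most $n+1$, with relations $X^jY^j = 1 = Y^jX^j$ for $j \leq n$.

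Totally order the letters so that, within level $j$, a larger value of $(-1)^j(a+b)$ gives a larger letter. Order words by length and then lexicographically from the left. Put $m_j = N$ for even $j$ and $m_j = 1$ for odd $j$. The leading words of the relations are
\[ x^j_{a,m_j}\,x^{j+1}_{b,m_j} \qquad \text{and} \qquad x^{j+1}_{m_{j+1},a}\,x^j_{m_{j+1},b}. \]
Call a word \emph{reduced} if it has none of these as a subword.

Since consecutive $m_j$ differ, two leading words cannot overlap in a word with levels $(j,j+1,j+2)$ or $(j+2,j+1,j)$. For the remaining overlaps, write $X = X^j$, $Y = Y^j$, $p = m_j$ and $q = m_{j+1}$. They are, up to sign, $X_{ap}Y_{pq}X_{qb}$ and $Y_{aq}X_{qp}Y_{pb}$. In the free algebra we have
\[ \sum_c (XY-1)_{ac}X_{cb} = \sum_c X_{ac}(YX-1)_{cb}. \]
The term $c = q$ on the left and the term $c = p$ on the right have the first overlap as leading word, and all other terms have smaller leading words. So that ambiguity is resolvable relative to the order. The identity $(YX-1)Y = Y(XY-1)$ resolves the second in the same way. By the diamond lemma \cite[Theorem 1.2]{Bergman}, the reduced words form a basis of $L$. Likewise those of level at most $n$ form a basis of $A$, so $A \to L$ is injective.

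From now on take $j = n$ in the notation $X,Y,p,q$, and let $V$ be the comodule associated to the matrix coalgebra $D_n$. Let $\rho$ be the endomorphism of the dg module $V \otimes A$ given by
\[ \rho(v_b \otimes w) = \sum_a v_a \otimes X_{ab}w, \]
and let $M$ be its cokernel. The map $\rho$ is injective, because $A \subseteq L$ and $X$ is invertible over $L$. So $M$ is quasi-isomorphic to the cone of $\rho$, and $K_n(D) \simeq V^* \otimes M$ by (\ref{eq:VV}). If $V$ is acyclic then so is $M$. Otherwise a shift of $M$ is a summand of $V^* \otimes M$. In both cases $M \in \Loc(K_n(D))$.

Call the letters of level $n+1$ \emph{new}, and let $L_m \subseteq L$ be the span of the words with at most $m$ new letters, with $L_{-1} = 0$. The differential preserves the span of the letters of each level, so $L_m$ is a dg $A$-submodule. Reduction never adds new letters, so $L_m$ has a basis consisting of the reduced words with at most $m$ new letters. We have $L_0 = A$. It now suffices to show that, for $m \geq 1$,
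\[ L_m/L_{m-1} \cong W \otimes M \]
for some complex of vector spaces $W$.

By (\ref{eq:VV}) there is a surjection of dg $A$-modules
\[ \mu : (L_{m-1} \otimes V^*) \otimes (V \otimes A) \longrightarrow L_m/L_{m-1}, \qquad u \otimes v_a^* \otimes v_b \otimes w \longmapsto uY_{ab}w. \]
Let $W$ be the quotient of $L_{m-1} \otimes V^*$ by the subcomplex of those $z$ with $\mu(z \otimes -) = 0$. Since $YX = 1$, the map $\mu$ factors through $W \otimes M$.

The subspace $L_{m-2} \otimes V^*$ vanishes in $W$. So do the elements $\sum_c uX_{ac} \otimes v_c^*$, because $XY = 1$. These let us rewrite $uX_{ap} \otimes v_p^*$ using only the $v_c^*$ with $c \neq p$. Hence $W$ is spanned by the elements $u \otimes v_a^*$ such that:
\begin{itemize}
\item $u$ is reduced and has exactly $m-1$ new letters;
\item if $a = p$, then $u$ does not end in a letter $X_{cp}$.
\end{itemize}
In the same way, the relations $\sum_b v_b \otimes X_{bc}w = 0$ show that $M$ is spanned by the elements $v_b \otimes w$ such that:
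\begin{itemize}
\item $w$ is reduced and has no new letters;
\item if $b = q$, then $w$ does not begin with a letter $X_{qc}$.
\end{itemize}
Under these conditions $uY_{ab}w$ is, up to sign, a reduced word with exactly $m$ new letters. It determines $u$, $a$, $b$ and $w$, since $Y_{ab}$ is its last new letter. So $\mu$ takes a spanning family of $W \otimes M$ to a linearly independent family, and $W \otimes M \to L_m/L_{m-1}$ is an isomorphism.
\end{proof}

\section{The Hopf envelope as a derived localization}

We now show that the constructions of the previous section have the expected universal properties up to homotopy. Algebras carry their usual model structure, with quasi-isomorphisms as weak equivalences and surjections as fibrations. We write $\Map$ for its derived mapping spaces. Filtered colimits preserve quasi-isomorphisms and so are homotopy colimits.

Following \cite{BB}, call a map of algebras $A \to A'$ an \emph{$h$-cofibration} if $- \sqcup_A A'$ preserves quasi-isomorphisms of algebras under $A$. These maps are closed under pushout, transfinite composition and retracts.

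\begin{lemma}\label{lem:hcof}
Every map $k \to Q$ is an $h$-cofibration, and so is $F_nC \to F_nC'$ for every inclusion of coalgebras $C \subseteq C'$ and every $n \leq \infty$. A pushout along an $h$-cofibration is a homotopy pushout.
\end{lemma}
\begin{proof}
For complexes $X \subseteq X'$, the algebra $R \sqcup_{TX} TX'$ has a natural filtration with quotients $R \otimes ((X'/X) \otimes R)^{\otimes m}$. So $TX \to TX'$ is an $h$-cofibration. These maps include the generating cofibrations, so the model category of algebras is left proper. The last assertion follows by factoring the other leg of the pushout as a cofibration followed by a quasi-isomorphism.

If $R$ and $Q$ are non-zero, then $R \sqcup Q$ has a natural filtration whose quotients are $R$ and
\[ R \otimes (Q/k) \otimes \bigl((R/k) \otimes (Q/k)\bigr)^{\otimes m} \otimes R \qquad (m \geq 0). \]
If $R$ or $Q$ is acyclic, and in particular if it is zero, then $1$ is a boundary and $R \sqcup Q$ is acyclic. So $k \to Q$ is an $h$-cofibration. The claim for $F_nC \to F_nC'$ now follows from (\ref{eq:decomp}).
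\end{proof}

\begin{definition}\label{def:loc}
Let $P$ be a property of homotopy classes of algebra maps out of $A$. A map $A \to L$ is a \emph{localization for $P$} if, for every algebra $R$, the map
\[ \Map(L,R) \longrightarrow \Map(A,R) \]
is a weak equivalence onto the union of the components that satisfy $P$.
\end{definition}

A homotopy limit of inclusions of components is again an inclusion of components. So a homotopy colimit of localizations $A_i \to L_i$ is a localization, for the property that the restriction to each $A_i$ extends over $L_i$.

The following criterion is a form of the theory of derived localization in \cite{NR,Dwyer,BCL}.

\begin{lemma}\label{lem:criterion}
Let $K$ be a perfect right $A$-module and $A \to L$ a map of algebras with $K \otimes^{\mathbf{L}}_A L \simeq 0$. The following are equivalent:
\begin{enumerate}
\item the cone of $A \to L$ lies in $\Loc(K)$;
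\item $A \to L$ is a localization for the property $K \otimes^{\mathbf{L}}_A R \simeq 0$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\mathcal{D}(A)$ be the derived $\infty$-category of $A$. The functor $A \mapsto (\mathcal{D}(A),A)$, from algebras to presentable $k$-linear $\infty$-categories with a chosen object, is fully faithful \cite[4.8.5.11 and 7.1.4.6]{Lurie}. Since $K$ is compact, the quotient $\mathcal{D}(A)/\Loc(K)$ is compactly generated by the image of $A$. It is therefore $\mathcal{D}(A_K)$ for an algebra $A_K$ under $A$.

The universal property of the quotient shows that $A \to A_K$ satisfies (2). As a map of modules it is the Bousfield localization of $A$ away from $K$, so it also satisfies (1). By hypothesis there is a map $A_K \to L$ under $A$, and (2) holds for $L$ exactly when this map is an equivalence. The same is true of (1): the cone of $A_K \to L$ is right orthogonal to $\Loc(K)$, so it lies in $\Loc(K)$ only if it is zero.
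\end{proof}

\begin{prop}\label{prop:F}
For every coalgebra $C$ and every $n \leq \infty$, the map $TC \to F_nC$ is a localization for the property that $H_*C \to H_*R$ is $n$-invertible.
\end{prop}
\begin{proof}
A map that extends over $F_nC$ has this property, because $H_*\iota_0$ is $n$-invertible. So we must show that $TC \to F_nC$ is a localization and that every map with the property extends. The case $n = \infty$ follows from the finite cases by passing to the colimit.

Apply Lemma~\ref{lem:decomp} to $0 \subseteq C$. By Lemma~\ref{lem:hcof}, the coproduct and the pushout in (\ref{eq:decomp}) are homotopy colimits. The property passes from $C$ to each $D_\alpha$, so it suffices to prove the proposition for a coalgebra $D$ of type (1) or (2). For type (2), the map $TD \to F_nD$ is a quasi-isomorphism by Lemma~\ref{lem:type2}.

For any finite-dimensional $D$, consider the statement
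\begin{equation}\label{eq:star} \text{the cone of } F_nD \to F_{n+1}D \text{ lies in } \Loc(K_n(D)) \text{ for all } n < \infty. \end{equation}
By Lemma~\ref{lem:criterion} and (\ref{eq:rho}), this says that each $F_nD \to F_{n+1}D$ is a localization for the property that $H_*\iota_n$ becomes $*_n$-invertible in $H_*R$. So (\ref{eq:star}) is equivalent to the proposition for $D$.

If $k$ is algebraically closed, Proposition~\ref{prop:matrix} gives (\ref{eq:star}) for type (1). This proves the proposition for all coalgebras over such a field.

For general $k$, let $D$ be of type (1) and let $\bar{k}$ be an algebraic closure. The constructions $F_n$ and $K_n$ commute with extension of scalars, and we have just shown that (\ref{eq:star}) holds for $D \otimes \bar{k}$. Restrict scalars along $F_nD \to F_nD \otimes \bar{k}$. The cone and the module $K_n(D \otimes \bar{k})$ become direct sums of copies of their counterparts over $k$. Localizing subcategories are closed under summands, so (\ref{eq:star}) holds for $D$.
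\end{proof}

Call a map of bialgebras a \emph{cofibration} if it is a retract, under its source, of a transfinite composite of pushouts of maps $TC \to TC'$ induced by inclusions of coalgebras. These will be the cofibrations of the model structure in Lemma~\ref{lem:bialg}.

\begin{theorem}\label{thm:envelope}
Let $H \to B$ be a cofibration of bialgebras in which $H$ is a Hopf algebra.
\begin{enumerate}
\item The algebra map $B \to \Env B$ is a localization for the property that $H_*B \to H_*R$ is $\infty$-invertible.
\item The map $B \to \Env B$ is a quasi-isomorphism if and only if the graded bialgebra $H_*B$ has an antipode.
\end{enumerate}
\end{theorem}
\begin{proof}
For any bialgebra $B$, a map that extends over $\Env B$ has the stated property, since $H_*\Env B$ is a Hopf algebra. Call $B$ \emph{good} if $B \to \Env B$ is a localization and every map with the property extends. Hopf algebras are good, as they are their own envelopes.

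Suppose that $B$ is good and $B' = B \sqcup_{TC} TC'$ with $C \subseteq C'$. By Lemma~\ref{lem:free},
\[ \Env B' \cong \Env B \sqcup_{FC} FC', \]
and both pushouts are computed in algebras. They are homotopy pushouts by Lemma~\ref{lem:hcof}. By Proposition~\ref{prop:F}, the map $B' \to \Env B'$ is then a homotopy pushout of localizations. If $H_*B' \to H_*R$ is $\infty$-invertible, so are its restrictions to $H_*B$, $H_*C$ and $H_*C'$. Hence $B'$ is good.

The same argument applies to filtered colimits. If $B$ is a retract of a good bialgebra $B'$, then $\Map(\Env B,R) \to \Map(B,R)$ is a retract of an inclusion of components, and so is one itself. To extend a map with the property, compose it with $B' \to B$, extend over $\Env B'$, and restrict to $\Env B$. This proves (1).

If $H_*B$ has an antipode, then every map of graded algebras out of $H_*B$ is $\infty$-invertible. By (1), $\Map(\Env B,R) \to \Map(B,R)$ is then a weak equivalence for all $R$, so $B \to \Env B$ is a quasi-isomorphism. The converse holds because $H_*\Env B$ has an antipode.
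\end{proof}

\section{The model structure on Hopf algebras}

We begin with the model structures on coalgebras and bialgebras. These are known in essence \cite{GG,HKRS}, and we include the short argument for our unbounded, counital setting.

\begin{lemma}\label{lem:bialg}
The category $\Coalg$ has a combinatorial model structure whose cofibrations are the injections and whose weak equivalences are the quasi-isomorphisms. The category $\Bialg$ has a combinatorial model structure whose weak equivalences and fibrations are created in $\Coalg$. Its generating \textup{(}trivial\textup{)} cofibrations are obtained by applying $T$ to those of $\Coalg$.
\end{lemma}
\begin{proof}
Both categories are locally presentable by Proposition~\ref{prop:lp}. The forgetful functor from $\Coalg$ to complexes preserves colimits and so is a left adjoint. By \cite[Theorem 2.23]{BHKKRS}, a left adjoint from a locally presentable category to a combinatorial model category creates the cofibrations and weak equivalences of a combinatorial model structure, provided that each map with the right lifting property against these cofibrations is a weak equivalence.

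Let $p : X \to Y$ be such a map. Lifting against $0 \to Y$ gives a section $\sigma$. Let $I$ be the coalgebra of cellular chains on an interval. Lifting against $X \oplus X \to X \otimes I$ gives a chain homotopy from $\sigma p$ to the identity. So $p$ is a quasi-isomorphism.

Colimits and tensor products of coalgebras are computed in complexes. It follows that $\Coalg$ is closed symmetric monoidal and inherits the pushout-product axiom. All its objects are cofibrant, so the monoid axiom holds. By \cite[Theorem 4.1]{SS}, the monoids in such a combinatorial model category form a model category, with weak equivalences, fibrations and generators as stated. The monoids in $\Coalg$ are the bialgebras.
\end{proof}

We can now prove our main theorem.

\begin{theorem}\label{thm:main}
Over any field, the category $\Hopf$ has a left proper combinatorial model structure whose weak equivalences are the quasi-isomorphisms and whose fibrations are created in $\Coalg$. The adjunction $\Env \dashv U$ is a Quillen adjunction. It identifies the underlying $\infty$-category of $\Hopf$ with the full subcategory of that of $\Bialg$ on the bialgebras whose homology has an antipode.
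\end{theorem}
\begin{proof}
The category $\Hopf$ is locally presentable by Proposition~\ref{prop:lp}. We transfer the model structure along $U$. By Kan's criterion \cite[Theorem 11.3.2]{Hirschhorn}, it suffices to show that a transfinite composite of pushouts of maps $FC \to FC'$, with $C \to C'$ a trivial cofibration of coalgebras, is a quasi-isomorphism. Filtered colimits are computed in complexes, so we need only consider a single pushout.

The pushout along $FC \to H$ is the composite
\[ H \longrightarrow B \longrightarrow \Env B, \qquad B = H \sqcup_{TC} TC'. \]
The first map is a trivial cofibration of bialgebras. In particular $H_*B \cong H_*H$ has an antipode, so the second map is a quasi-isomorphism by Theorem~\ref{thm:envelope}. This gives the model structure and the Quillen adjunction. By Lemmas~\ref{lem:free} and \ref{lem:hcof}, every cofibration of Hopf algebras is an $h$-cofibration of algebras, so the model structure is left proper.

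Let $H$ be a Hopf algebra and $B \to UH$ a cofibrant replacement in $\Bialg$. Theorem~\ref{thm:envelope}, applied to $k \to B$, shows that $B \to \Env B$ is a quasi-isomorphism. So the derived counit $\Env B \to H$ is a quasi-isomorphism, and $U$ is fully faithful on underlying $\infty$-categories. A cofibrant bialgebra $B$ lies in the essential image exactly when the unit $B \to \Env B$ is a quasi-isomorphism. By the same theorem, this happens exactly when $H_*B$ has an antipode.
\end{proof}

\begin{corollary}\label{cor:strict}
If the homology of a bialgebra $B$ has an antipode, then there are quasi-isomorphisms of bialgebras
\[ B \longleftarrow B' \longrightarrow H, \]
natural in $B$, in which $H$ is a Hopf algebra.
\end{corollary}
\begin{proof}
Let $B'$ be a functorial cofibrant replacement and $H = \Env B'$, and apply Theorem~\ref{thm:envelope}.
\end{proof}

For other bialgebras the derived envelope generalizes group completion.

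\begin{corollary}\label{cor:monoid}
For a discrete monoid $M$, the derived Hopf envelope of $k[M]$ is quasi-isomorphic, as an algebra, to the chains on the loop space of the classifying space of $M$.
\end{corollary}
\begin{proof}
A graded map $k[M] \to H_*R$ is $\infty$-invertible exactly when it sends each element of $M$ to a unit. By Theorem~\ref{thm:envelope}, the derived envelope is thus the derived localization of $k[M]$ at $M$. Braun, Chuang and Lazarev \cite{BCL} identify this localization with $C_*(\Omega BM;k)$.
\end{proof}

\begin{remark}\label{rem:comm}
Let $k$ have characteristic zero, and let $D$ be the acyclic coalgebra spanned by a grouplike element $g$ and its differential $dg$. The commutative bialgebra
\[ B = k[g] \otimes \Lambda(dg) \]
has homology $k$. Its envelope is $B[g^{-1}]$, since this is a Hopf algebra and grouplike elements of Hopf algebras are invertible. The envelope has the non-zero homology class $g^{-1}dg$. So the cofibrancy hypothesis in Theorem~\ref{thm:envelope} cannot be dropped.

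Moreover, $B[g^{-1}]$ is the free commutative Hopf algebra on $D$, and $0 \to D$ is a trivial cofibration of coalgebras. Hence commutative Hopf algebras have no model structure with weak equivalences and fibrations created in $\Coalg$. The step of our proof that fails is Lemma~\ref{lem:type2}, where noncommutative differential forms are replaced by de Rham forms.
\end{remark}

\appendix
\section{Local presentability for coalgebras, bialgebras and Hopf algebras}

The following result is well known in the ungraded setting; see Porst \cite{Porst}. We prove it by the method of \cite[Appendix A]{CR}.

\begin{prop}\label{prop:lp}
The categories $\Coalg$, $\Bialg$ and $\Hopf$ are locally presentable.
\end{prop}
\begin{proof}
A cocomplete accessible category is locally presentable \cite[2.47]{AR}. Colimits of coalgebras are formed in complexes, and the other two categories are cocomplete by Lemma~\ref{lem:free}. So we need only prove accessibility.

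In each case an object is a complex $X$ with finitely many operations $X^{\otimes p} \to X^{\otimes q}$ satisfying finitely many equations, and a morphism is a chain map preserving the operations. For $\Hopf$ we count the antipode as an operation, which is allowed because bialgebra maps preserve antipodes.

The category of complexes is accessible, and the functors $X \mapsto X^{\otimes p}$ preserve filtered colimits. Adding an operation amounts to forming the inserter of two accessible functors. Imposing an equation amounts to forming the equifier of two natural transformations between accessible functors. By the limit theorem of Makkai and Par\'e \cite[5.1.6]{MP}, each of these steps produces an accessible category with an accessible forgetful functor.
\end{proof}

\end{document}
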